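\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Op}{\operatorname{Op}_h^w}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\p}{\partial}

\begin{document}

\title[Exact decay and tunneling rates]{Exact decay and tunneling rates for non-self-adjoint semiclassical operators with double characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

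\begin{abstract}
We determine the exponential decay rate of all low lying eigenfunctions of a semiclassical elliptic differential operator with complex coefficients and a non-degenerate well, in dimension $n\ge2$, after almost every perturbation of the potential from a family of smooth functions flat at the well. The rate is a Finsler distance defined by the complex zeros of the symbol. It follows that the WKB approximation fails for typical smooth complex potentials. We also find the tunneling exponent for typical even complex double wells.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Consider first the Schr\"odinger operator $-h^2\Delta+V$ on $\R^n$, with a smooth potential $V\ge0$ having non-degenerate wells. Its eigenvalues of size $O(h)$ are called low lying. By the work of Agmon \cite{Ag}, Simon \cite{Si} and Helffer and Sj\"ostrand \cite{HS}, the exponentially small effects in this part of the spectrum are governed by the metric $V\,dx^2$. The ground state decays like $e^{-d(x)/h}$, where $d$ is the distance to the wells, and near a single well it has the WKB form
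\begin{equation}\label{wkb0}
u(x;h)=h^{-n/4}e^{-\varphi(x)/h}\big(a(x)+O(h)\big),\qquad (\nabla\varphi)^2=V.
\end{equation}
For two symmetric wells at distance $S$, the two lowest eigenvalues differ by $e^{-(S+o(1))/h}$.

For non-self-adjoint operators with double characteristics, such as Schr\"odinger operators with complex potentials, the low lying eigenvalues are understood modulo $O(h^\infty)$, see \cite{Sj}, \cite{HSS}, \cite{HP}. Krupchyk and Uhlmann \cite{KU} proved that the normalized eigenfunctions obey the bound $\|u\|_{L^\infty}=O(h^{-n/4})$ suggested by \eqref{wkb0}, and remarked that \eqref{wkb0} itself appeared inaccessible in this generality. White \cite{Wh} extended their bounds to a class of analytic operators with non-elliptic quadratic approximations. Much less is known on the exponential scale. There are upper bounds of Agmon type, see for instance \cite{KRRS}. Sharp tunneling results are available for supersymmetric Kramers--Fokker--Planck operators \cite{HHS}, and for complex potentials in dimension one, where Averseng, Frantz, H\'erau and Raymond \cite{AFHR} justified the WKB approximation with a complex phase.

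In this paper we find the exact exponential rates in dimension $n\ge 2$ for typical smooth coefficients. They differ in general from those predicted by a complex WKB phase.

We now describe the operators. Let $m\ge2$ be even, let $s\ge0$, and put $\mu(X)=\langle\xi\rangle^m+\langle x\rangle^s$ for $X=(x,\xi)\in\R^{2n}$. Denote by $S(\mu)$ the class of smooth functions which are $O(\mu)$ together with each derivative. Let
\[
P=\Op(p_0)+h\Op(p_1)\quad\text{on }\R^n,\quad n\ge2,
\]
where $\Op$ is the semiclassical Weyl quantization, and $p_0,p_1\in S(\mu)$ are complex valued, independent of $h$, and polynomials of degree $\le m$ in $\xi$. The domain is $\mathcal D=\{u\in H^m:\langle x\rangle^su\in L^2\}$. We assume that
\begin{gather}
\Re p_0(X)>0\ \text{ for }X\ne0,\qquad \Re p_0(X)\ge\mu(X)/C\ \text{ for }|X|\ge C,\label{A1}\\
p_0(0)=0,\qquad\nabla p_0(0)=0,\qquad\Re p_0''(0)>0.\label{A2}
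\end{gather}
The principal symbols of the differential operators considered in \cite{KU} satisfy these conditions with $m=s=2$.

To say what typical means, fix $0\le\chi\in C_0^\infty(B(0,1))$, $\chi\not\equiv0$. Fix also a smooth function $\theta$, bounded with all derivatives, which vanishes to infinite order at $0$ and is positive elsewhere. Give $\Omega=[0,1]^{\N\times\Z^n}$ the product topology and the product $\PP$ of the Lebesgue measures. For $\omega\in\Omega$ set
\begin{equation}\label{W}
W_\omega=\sum_{k\in\N}\sum_{\nu\in\Z^n}\omega_{k,\nu}W_{k,\nu},\qquad W_{k,\nu}(x)=2^{-k^2}\theta(x)\chi(2^kx-\nu),
\end{equation}
and let $P_\omega=P+W_\omega$, $p_\omega=p_0+W_\omega$. The functions $W_\omega$ are nonnegative, independent of $h$, and bounded with all derivatives uniformly in $\omega$. They can be made arbitrarily small by the choice of $\theta$. Being flat at $0$, they change none of the formal expansions at the well.

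For $x\neq0$ let $K_\omega(x)$ be the connected component of $0$ in the set
\[
\{\eta\in\R^n:\ p_\omega(x,\xi+i\eta)\ne0\ \text{ for all }\xi\in\R^n\}.
\]
We shall see that $K_\omega(x)$ is open, bounded and convex. Put
\begin{equation}\label{rho}
\rho_\omega(x,z)=\sup_{\eta\in K_\omega(x)}\eta\cdot z,\qquad
|\gamma|_\omega=\int\rho_\omega(\gamma(t),\dot\gamma(t))\,dt,
\end{equation}
with $\rho_\omega=0$ over the well. Let $d_\omega(x,y)$ be the infimum of $|\gamma|_\omega$ over polygonal paths from $x$ to $y$, and let $d_\omega(y)=d_\omega(0,y)$. Finally, put $r_h=h\log^4(1/h)$. Our main result is the following.

\begin{thm}\label{main}
For almost every $\omega\in\Omega$ the following holds. Let $h\to0$ along any sequence, and let $u=u(h)$ satisfy
\[
P_\omega u=\lambda(h)u,\qquad\|u\|_{L^2}=1,\qquad\lambda(h)=O(h).
\]
Then, locally uniformly for $y\in\R^n\setminus\{0\}$,
\begin{equation}\label{rate}
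h\log\sup_{B(y,r_h)}|u|\longrightarrow-d_\omega(y).
\end{equation}
Moreover, for every nonempty bounded open set $U\subset \R^n$ and $1\le p\le\infty$,
\begin{equation}\label{ldp}
h\log\|u\|_{L^p(U)}\longrightarrow-\inf_Ud_\omega.
\end{equation}
\end{thm}

\textbf{Example.} Let $P=-h^2\Delta+V$ with $V$ complex, and write $V_\omega=V+W_\omega$. The equation $p_\omega(x,\xi+i\eta)=0$ says that $w=\eta-i\xi$ satisfies $w\cdot w=V_\omega(x)$. For $w\in\C^n$ we have
\begin{equation}\label{alg}
|\Re w|^2-\big(\Re\sqrt{w\cdot w}\big)^2=\tfrac12\big(|w|^2-|w\cdot w|\big)\ge0,
\end{equation}
with equality exactly when $\Re w$ and $\Im w$ are linearly dependent. Hence $K_\omega(x)$ is the ball of radius $\Re\sqrt{V_\omega(x)}$, and $d_\omega$ is the distance in the metric $(\Re\sqrt{V_\omega})^2dx^2$.

By \eqref{alg}, the real part of a complex WKB phase usually grows faster than this metric allows. The question about \eqref{wkb0} left open in \cite{KU} therefore has a negative answer.

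\begin{cor}\label{nowkb}
Let $P=-h^2\Delta+V$ satisfy the assumptions above, and suppose that the matrices $\Re V''(0)$ and $\Im V''(0)$ are linearly independent. Then for almost every $\omega$, no sequence of eigenfunctions as in Theorem \ref{main} satisfies
\[
u(x;h)=c(h)e^{-\varphi(x)/h}\big(a(x)+o(1)\big)
\]
uniformly in a neighborhood of $0$, with $c(h)\in\C$, $\varphi$ smooth and complex valued, and $a$ continuous with nowhere dense zero set.
\end{cor}

\textbf{Example.} Let $V=|x|^2+2i\beta x_1x_2$ on $\R^2$, with $0\ne\beta\in\R$. For $\omega=0$ the ground state is a Gaussian, with modulus proportional to $\exp(-\Re\sqrt{1+i\beta}\,|x|^2/2h)$. On the other hand $\Re\sqrt{V_\omega}\ge|x|$, with equality up to a flat function on the $x_1$ axis. Thus
\[
d_\omega(x_1,0)=x_1^2/2+O(|x_1|^\infty).
\]
Since $\Re\sqrt{1+i\beta}>1$, the null set in Theorem \ref{main} cannot be dropped. We also see that an arbitrarily small flat perturbation changes even the quadratic term of the decay rate.

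We turn to tunneling. Let $V\in C^\infty(\R^n;\C)$, $n\ge2$, be even, with $\p^\alpha V=O(\langle x\rangle^s)$ for all $\alpha$ and $\Re V\ge\langle x\rangle^s/C$ for large $x$. Assume that for some $z_0\ne0$,
\begin{equation}\label{A3}
\Re V>0\ \text{ off }\{\pm z_0\},\qquad V(z_0)=0,\quad\nabla V(z_0)=0,\quad\Re V''(z_0)>0.
\end{equation}
In \eqref{W} we now take $\theta$ flat at $\pm z_0$ and positive elsewhere, and we replace $W_{k,\nu}(x)$ by $W_{k,\nu}(x)+W_{k,\nu}(-x)$. Let $P_\omega=-h^2\Delta+V_\omega$, and let $S_\omega$ be the distance from $z_0$ to $-z_0$ in the metric $(\Re\sqrt{V_\omega})^2dx^2$. Let $A$ be the principal square root of $V''(z_0)/2$. On even functions and on odd functions, $P_\omega$ has exactly one eigenvalue of the form $h\tr A+o(h)$, see Lemma \ref{harm}. We call these eigenvalues $\lambda_+$ and $\lambda_-$.

\begin{thm}\label{tunnel}
For almost every $\omega$ and every $\delta>0$ we have
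\[
e^{-(S_\omega+\delta)/h}\le|\lambda_+-\lambda_-|\le e^{-(S_\omega-\delta)/h}.
\]
The upper bound holds for all small $h$. The lower bound holds for all $h\in(0,t)$ outside a set of Lebesgue measure $O(t^\infty)$, as $t\to0$.
\end{thm}

\textbf{Remark.} The upper bounds in both theorems are of standard Agmon type and hold for every $\omega$. The new part is the lower bounds. Convex sets of exponents and the associated metrics for higher order operators appear in the work of Herbst and Skibsted \cite{HSk} on decay at infinity. Our use of exposed points parallels their use of regular boundary points.

\textbf{Remark.} That weak scattering under a barrier can change a decay rate was observed by Shklovskii \cite{Sh} for electrons in a magnetic field. Erd\H os \cite{Er} showed that Gaussian decay of magnetic eigenfunctions requires a condition close to analyticity. Random perturbations are an established tool in non-self-adjoint spectral theory, see \cite{HaS}. Our estimates of moments by resampling a few variables are in the spirit of \cite{AM}, although we need negative moments of high order. Holomorphic dependence on a parameter was used in \cite{FSW} to bound magnetic tunneling from below outside an exceptional set.

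The idea of the proof is as follows. Suppose that $u$ has a certain size at a point $x^*$ away from the well. Varying a few coefficients of $W_\omega$ near $x^*$ creates a scattered wave of relative amplitude $e^{-O(\log^2(1/h))}$. We pair this wave with exact solutions of the transposed equation which are close to $e^{-i\zeta\cdot x/h}$, where $p_\omega(x^*,\zeta)=0$ and $\Im\zeta$ is near $\p K_\omega(x^*)$. This shows that in certain directions the wave decays no faster than $\rho_\omega$ permits. Over a distance $h\log^3(1/h)$ its small initial amplitude has a negligible effect on the rate, so the step can be repeated. In dimension $n\ge2$ there are infinitely many such $\zeta$. Cancellation between $u$ and the scattered wave is then so unlikely that all $h$ and all eigenfunctions can be treated at once. Section 2 carries this out, and proves Theorem \ref{main} and Corollary \ref{nowkb} by means of an almost sure Harnack inequality, Proposition \ref{harnack}. Theorem \ref{tunnel} is proved in Section 3.

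\section{Proof of Theorem \ref{main}}

We treat the two settings of the introduction together. For one well let $Z=\{0\}$ and $\mathcal H=L^2$. For two wells let $Z=\{\pm z_0\}$, and let $\mathcal H$ be the space of even functions in $L^2$. In both cases $K_\omega(x)$ is defined for $x\notin Z$, and we put
\[
Y=\R^n\setminus(Z\cup\{0\}),\qquad d_\omega(y)=\min_{z\in Z}d_\omega(z,y).
\]
We shall prove \eqref{rate} locally uniformly in $Y$, for eigenfunctions in $\mathcal H$.

Throughout, $|\lambda|\le C_0h$ for an arbitrary fixed integer $C_0$, and $\|\cdot\|$ is the $L^2$ norm. We use the semiclassical calculus in $S(\mu)$, see \cite{Zw}. Interior $L^p$ elliptic estimates, after rescaling, give
\begin{equation}\label{int}
\sup_{B(x,r/2)}\big(|v|+r|\nabla v|\big)\le C\sup_{B(x,r)}|(P_\omega-\lambda)v|+Cr^{-n}\|v\|_{L^1(B(x,r))},\qquad0<r\le h,
\end{equation}
uniformly in $\omega$ and for $x$ in a compact set. This remains true if a potential bounded by $1$ is added to $P_\omega$. For solutions of $(P_\omega-\lambda)v=0$, higher derivatives satisfy the corresponding bounds.

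\subsection{The metric and the upper bound}

\begin{lem}\label{geom}
For $x\notin Z$ the set $K_\omega(x)$ is open, bounded and convex. The function $\rho_\omega(x,z)$ is continuous in $(\omega,x,z)$ for $x\notin Z$, and positive there when $z\ne0$. We have $\rho_\omega(x,z)\le C|z|$ for $x$ in any bounded set, and $\rho_\omega(x,z)\ge|z|/C$ for large $x$.
\end{lem}

\begin{proof}
By ellipticity, the solutions $\xi$ of $p_\omega(x,\xi+i\eta)=0$ are bounded when $x$ and $\eta$ are. Hence $K_\omega(x)$ is open. By Bochner's tube theorem, $1/p_\omega(x,\cdot)$ extends holomorphically to the tube over the convex hull of $K_\omega(x)$. Thus $p_\omega(x,\cdot)$ has no zeros in that tube, and $K_\omega(x)$ is convex.

Let $\be$ be a real unit vector. The polynomial $t\mapsto p_\omega(x,t\be)$ has positive real part on $\R$, and its leading coefficient has real part $\ge1/C$. Its argument therefore has no net variation along $\R$, so it has $m/2$ roots in the upper half plane. These roots are bounded when $x$ is. The radial function of $K_\omega(x)$,
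\[
\min\{t>0:\ p_\omega(x,\xi+it\be)=0\text{ for some }\xi\in\R^n\},
\]
is thus finite, and bounded when $x$ is. It is lower semicontinuous in $(\omega,x,\be)$ by compactness. It is upper semicontinuous because the roots of $t\mapsto p_\omega(x,\xi+t\be)$ vary continuously. This gives the continuity of $\rho_\omega$. The last assertion follows from ellipticity at infinity, since $|p_\omega(x,\xi+i\eta)-p_\omega(x,\xi)|\le C|\eta|\mu$ for $|\eta|\le1$.
\end{proof}

It follows that $d_\omega$ is locally Lipschitz, positive off $Z$, and tends to infinity at infinity. Wherever it is differentiable off $Z$, we have $\nabla d_\omega(x)\in\overline{K_\omega(x)}$. Since $n\ge2$, for $x,y\in Y$ the infimum defining $d_\omega(x,y)$ may be taken over paths in $Y$.

Call $\phi\in C^\infty(\R^n;\R)$ \emph{admissible} for $\omega$ if it vanishes near $Z$, is constant near infinity, and satisfies $\nabla\phi(x)\in K_\omega(x)$ for $x\notin Z$.

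\begin{prop}\label{agmon}
If $\phi$ is admissible for $\omega$, then for small $h$,
\begin{equation}\label{weighted}
\|e^{\phi/h}v\|\le C\|e^{\phi/h}(P_\omega-\lambda)v\|+C\|v\|,\qquad v\in\mathcal D.
\end{equation}
The estimate is uniform over compact families of such pairs $(\omega,\phi)$, with $\nabla \phi$ supported in a fixed compact subset of $\R^n\setminus Z$. If $(P_\omega-\lambda)u=0$ and $\|u\|=1$, then on every compact set, for every $\delta>0$ and small $h$,
\begin{equation}\label{upper}
|u(x)|+|\nabla u(x)|\le e^{-(d_\omega(x)-\delta)/h}.
\end{equation}
Both estimates also hold for $P_\omega+q$, uniformly over complex potentials with $\|q\|_{L^\infty}\le h$.
\end{prop}

\begin{proof}
Choose $0\le\vartheta\in C_0^\infty$, positive on $Z$ and supported in the interior of $\{\phi=0\}$. The operator $e^{\phi/h}(P_\omega+\vartheta-\lambda)e^{-\phi/h}$ has principal symbol $p_\omega(x,\xi+i\nabla\phi)+\vartheta$, whose modulus is at least $\mu/C$. So for small $h$ it has a uniformly bounded inverse, also after $q$ is added. This gives \eqref{weighted}.

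For $\delta$ small and $T$ large, the function $\phi_0=(1-\delta)\min((d_\omega-\delta)_+,T)$ satisfies $\nabla\phi_0(x)\cdot z\le(1-\delta)\rho_\omega(x,z)$ almost everywhere. By Lemma \ref{geom}, a sufficiently fine mollification of $\phi_0$ is admissible. Such weights approximate $d_\omega$ uniformly on compact sets, so \eqref{upper} follows from \eqref{weighted} and \eqref{int}.
\end{proof}

\subsection{Reduction to finitely many parameters}

We next place all eigenfunctions in a finite dimensional family whose parameters do not involve $\omega$. The device is a finite rank version of the a priori estimate in \cite[Proposition 2.3]{KU}.

\begin{prop}\label{finite}
Let $E(v)=\int\big(h^2|\nabla v|^2+\min(1,\dist(x,Z)^2)|v|^2\big)dx$. For small $h$ and all $\omega$,
\begin{equation}\label{gard}
\Re(P_\omega v,v)\ge cE(v)-Ch\|v\|^2,\qquad v\in\mathcal D.
\end{equation}
There are $C_1>0$ and orthogonal projections $\Pi$, independent of $\omega$ and preserving $\mathcal H$, such that
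\[
G_\omega=(P_\omega+C_1h\Pi-\lambda)^{-1}\ \text{ exists and }\ \|G_\omega\|\le1/h.
\]
The rank of $\Pi$ is bounded, its range consists of functions supported within distance $O(h^{1/2})$ of $Z$, and $\Pi$ is constant on each dyadic interval of values of $h$.
\end{prop}

\begin{proof}
For two wells \eqref{gard} is immediate. For one well choose $c>0$ so that
\[
a:=\Re p_0-c\big(|\xi|^2+|x|^2\langle x\rangle^{-2}\big)\ge\tfrac12\Re p_0.
\]
Write $a=a_0+a_1^2$, where $0\le a_0\in C_0^\infty$, and $0\le a_1\in S(\mu^{1/2})$ is elliptic at infinity. The sharp G{\aa}rding inequality gives $\Op(a_0)\ge-Ch$. The quadratic form of $\Op(a_1^2+h\Re p_1)$ differs from $\|\Op(a_1)v\|^2$ by at most $Ch(\|\Op(a_1)v\|^2+\|v\|^2)$. Since $W_\omega\ge0$, we obtain \eqref{gard}.

Let $\hbar/2<h\le\hbar$ with $\hbar$ dyadic, and let $t>0$ be small and fixed. Let $\Pi$ be the projection onto the span of the indicator functions of those cubes of the grid $t\hbar^{1/2}\Z^n$ which meet $\{\dist(x,Z)\le\hbar^{1/2}/t\}$. Poincar\'e's inequality gives
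\[
\|v\|^2\le\|\Pi v\|^2+Ct^2h^{-1}E(v).
\]
For $t$ small and a suitable $C_1$, it follows that $\Re((P_\omega+C_1h\Pi-\lambda)v,v)\ge h\|v\|^2$. This operator is a relatively compact perturbation of the invertible operator $P_\omega+\vartheta-\lambda$. It has index zero, and is therefore invertible.
\end{proof}

Every normalized eigenfunction in $\mathcal H$ is thus of the form
\begin{equation}\label{family}
u_\omega=G_\omega f,\qquad f\in\mathcal H\cap\operatorname{Ran}\Pi,\quad\|f\|\le C_1h,
\end{equation}
namely with $f=C_1h\Pi u$. Below we fix $(h,\lambda,f)$ and let $\omega$ vary. The functions \eqref{family} satisfy $\|u_\omega\|\le C_1$. On any compact subset of $Y$ they solve $(P_\omega-\lambda)u_\omega=0$ for small $h$, and they are $O(h^{-C})$ in $C^1$ there.

\subsection{A rough lower bound near the wells}

\begin{prop}\label{start}
Fix $\omega$ and $z\in Z$. There is $C>0$ such that for every small $r>0$, all normalized eigenfunctions $u\in\mathcal H$ satisfy
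\[
\sup_{r/2\le|x-z|\le3r}|u(x)|\ge e^{-Cr/h}
\]
when $h$ is small enough.
\end{prop}

\begin{proof}
Translate $z$ to $0$, and fix a small $\eta\in\R^n\setminus\{0\}$. The zeros $\zeta=\xi+i\eta$ of $p_\omega(0,\cdot)$ are small and nonzero. The matrix $\p_\xi^2p_\omega(0,0)$ is invertible, so $\p_\xi p_\omega(0,\zeta)\ne0$ at these zeros.

Let $\phi=\eta\cdot x+M|x|^2$, and write $e^{\phi/h}(P_\omega-\lambda)e^{-\phi/h}=Q_1+iQ_2$ with $Q_j$ formally self-adjoint. The principal symbols $q_j$ satisfy
\[
\{q_1,q_2\}=\big(2M|\p_\xi p_\omega|^2+\Im(\overline{\p_\xi p_\omega}\cdot\p_xp_\omega)\big)(x,\xi+i\nabla\phi).
\]
For large $M$ this is positive on $\{x=0,\ q_1=q_2=0\}$. Hence for large $M'$ we have $M'(q_1^2+q_2^2)+\{q_1,q_2\}\ge\langle\xi\rangle^{2m}/C$ when $x$ is near $0$. For $v$ supported near $0$ and small $h$, G{\aa}rding's inequality now gives the Carleman estimate
\[
\|(Q_1+iQ_2)v\|^2\ge hM'\big(\|Q_1v\|^2+\|Q_2v\|^2\big)+(i[Q_1,Q_2]v,v)\ge ch\|v\|^2.
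\]
Apply it to $v=e^{\phi/h}\psi u$, where $\psi\in C_0^\infty(B(0,2r))$ equals $1$ on $B(0,r)$. By \eqref{gard}, and by evenness in the case of two wells, $\|\psi u\|\ge1/2$. Thus $\|[P_\omega,\psi]u\|\ge e^{-Cr/h}$, and interior estimates finish the proof.
\end{proof}

\subsection{Testing against exponential solutions}

From now on we write
\[
L=\log^3(1/h),\qquad\ell=hL,\qquad\tau=\exp(-h^{-3/2}).
\]
We need complex geometrical optics solutions on balls of radius comparable to $\ell$. They are constructed as in \cite{SU}, \cite{Is}, using the following result \cite[Theorems 7.3.10 and 10.2.1]{Ho}. If $Q\ne0$ is a polynomial of degree $\le m$, then $Q(D)$ has a fundamental solution $\mathsf E$ such that for every $\psi\in C_0^\infty$,
\begin{equation}\label{fund}
|\widehat{\psi\mathsf E}|\le C(\psi,m,n)/\widetilde Q,\qquad\widetilde Q=\sum_\alpha|\p^\alpha Q|.
\end{equation}

\begin{lem}\label{cgo}
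Fix $C_2>0$ and $N'\in\N$. Let $x^*\in\R^n$ and $\zeta\in\C^n$ range over bounded sets, with $|p_\omega(x^*,\zeta)|\le h$. For small $h$, uniformly in $\omega$, the transposed equation $(P_\omega-\lambda)^tw=0$ has a solution in $B(x^*,C_2\ell)$ of the form
\[
w(x^*+hz)=e^{-i\zeta\cdot z}(1+r(z)),\qquad\|r\|_{C^{N'}}\le h^{1/2}.
\]
\end{lem}

\begin{proof}
Use the variable $z/L$. After conjugation by the exponential, the operator becomes $Q(D)+B$, where
\[
Q(\xi)=p_\omega(x^*,\zeta-\xi/L)-p_\omega(x^*,\zeta).
\]
Here $B$ has order $\le m$, and its coefficients are $O(\ell)$ with all derivatives on bounded sets. We have $Q(0)=0$, and $\widetilde Q\ge cL^{-2m}\langle\xi\rangle^m$ by ellipticity.

Take $\psi=1$ on $B(0,5C_2)$, and let $\mathsf T$ be convolution with $\psi\mathsf E$. By \eqref{fund}, $\mathsf T=O(L^{2m}):H^j\to H^{j+m}$ for each $j$. Also $Q(D)\mathsf Tg=g$ in $B(0,2C_2)$ when $g$ is supported in that ball. Let $\psi_1\in C_0^\infty(B(0,2C_2))$ equal $1$ on $B(0,C_2)$. Since $\ell L^{2m}\to0$, the equation $g+\psi_1B\mathsf Tg=-\psi_1B1$ can be solved in $H^j$ by a Neumann series. Then $r=\mathsf Tg$ is $O(\ell L^{2m})$ in $H^j$, and $(Q(D)+B)(1+r)=0$ in $B(0,C_2)$. Taking $j$ large gives the claim.
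\end{proof}

The next result is the main step of the paper.

\begin{prop}\label{moment}
Let $\omega^0\in\Omega$, $x_0\in Y$ and $0<\delta<1/10$, and put $\rho^0=\rho_{\omega^0}(x_0,\cdot)$. There are neighborhoods $\Omega_0$ of $\omega^0$ and $U$ of $x_0$, independent of $C_0$, with the following property. For every integer $N\ge1$ and all sufficiently small $h$, the functions \eqref{family} satisfy
\begin{equation}\label{mom}
\int_{\Omega_0}\bigg(\frac{|u_\omega(x)|}{\sup_{B(y,r_h/2)}|u_\omega|+2\tau}\bigg)^Nd\PP\le\exp\Big(N\Big[(1+4\delta)\frac{\rho^0(y-x)}h+2L\Big]\Big),
\end{equation}
uniformly in $x,y\in U$, $\lambda$ and $f$.
\end{prop}

\begin{proof}
\emph{Step 1. Geometric choices.} Write $K^0=K_{\omega^0}(x_0)$. By Straszewicz's theorem \cite[Section 18]{Ro}, the convex body $\{\rho^0\le1\}$ is the closed convex hull of its exposed points. Choose a finite set $\mathcal E$ of exposed points such that
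\[
\sigma(z):=\min\Big\{\sum_{\be\in\mathcal E}t_\be:\ z=\sum_{\be\in\mathcal E}t_\be\be,\ t_\be\ge0\Big\}
\quad\text{satisfies}\quad\rho^0\le\sigma\le(1+\delta)\rho^0.
\]
Fix $0<\beta<\min_{\mathcal E}|\be|$ such that $\sigma(z)\le\delta/4$ for $|z|\le\beta$, and put
\[
\Sigma_\be=\{z:\ ||z|-|\be||\le\beta/2\}.
\]

For $\be\in\mathcal E$ there is $\eta_\be$ with $\eta_\be\cdot z\le\rho^0(z)$ for all $z$, with equality exactly on the ray through $\be$. Thus $\eta_\be\in\p K^0$, so $p_{\omega^0}(x_0,\cdot)$ has a zero $\zeta_\be$ with imaginary part $\eta_\be$. On the compact set $\Sigma_\be\setminus B(\be,\beta)$ we have $\eta_\be\cdot z<\sup_{\eta\in K^0}\eta\cdot z$. Hence there are a finite set $H\subset K^0$, a constant $c>0$, and open balls $\mathcal B_\be\subset\C^n$ about $\zeta_\be$, such that for $\zeta\in\mathcal B_\be$,
\begin{align}
\Im\zeta\cdot z&\le1+\delta/2,&&z\in B(\be,\beta),\label{cap}\\
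\Im\zeta\cdot z&\le\max_{\eta\in H}\eta\cdot z-c,&&z\in\Sigma_\be\setminus B(\be,\beta).\label{offcap}
\end{align}

For $\eta\in H$ choose $\Phi_\eta\in C_0^\infty$, equal to $\eta\cdot z$ near $0$, whose gradient takes values in a compact subset of $K^0$. Such a function is obtained by truncating $\eta\cdot z$ between $\pm c'(1-|z|)_+$, with $c'$ small, and mollifying with an even kernel. By scaling we can make its support as small as we please without changing the range of its gradient.

By Lemma \ref{geom} and the continuity of roots, we can now choose a closed ball $U_1\subset Y$ about $x_0$, disjoint from $-U_1$, and a closed neighborhood $\Omega_0$ of $\omega^0$, defined by conditions on finitely many coordinates, such that for all $(\omega,x^*)\in\Omega_0\times U_1$:
\begin{itemize}
\item[(i)] the weights $\Phi_\eta(\cdot-x^*)$, $\eta\in H$, are admissible for $\omega$ and vanish on $-U_1$;
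\item[(ii)] $p_\omega(x^*,\cdot)$ has a zero in each $\mathcal B_\be$.
\end{itemize}
Let $U$ be a much smaller ball about $x_0$. None of these choices depends on $N$.

Since $n\ge2$, the zeros in (ii) are not isolated. So for each $\be$ and $N$ there are zeros $\zeta_0,\dots,\zeta_N\in\mathcal B_\be$ of $p_\omega(x^*,\cdot)$ and a real unit vector $\be'$ with
\begin{equation}\label{sep}
|(\zeta_a-\zeta_b)\cdot\be'|\ge c_N>0,\qquad a\ne b.
\end{equation}
Such configurations persist under small changes of $(\omega,x^*)$. By compactness, $c_N$ can be taken uniform on $\Omega_0\times U_1$. From now on constants may depend on $N$.

\emph{Step 2. A chain of shrinking sets.} Let $J=\lceil\sigma(y-x)/((1-\delta)\ell)\rceil$. For $0\le j\le J$ put
\[
s_j=(\#\mathcal E)\ell+(J-j)(1-\delta)\ell,\qquad D_j=\{z:\ \sigma(y-z)\le s_j\}.
\]
These sets decrease, and they lie in a fixed compact subset of the interior of $U_1$. Define
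\[
\kappa_j(z)=\exp\big(-h^{-3}\dist(z,D_j)\big),\qquad M_j(\omega)=\max_{U_1}\kappa_j|u_\omega|+\tau.
\]
Then $M_j\le M_0$, and $|u_\omega(x)|\le M_0$ since $x\in D_0$. As $u_\omega=O(h^{-C})$ on $U_1$,
\begin{equation}\label{layer}
\kappa_j(z)|u_\omega(z)|\le\tau\quad\text{if }z\in U_1,\ \dist(z,D_j)\ge h/2.
\end{equation}
In particular $M_J\le\sup_{B(y,r_h/2)}|u_\omega|+2\tau$. Since $(1+\delta)^2/(1-\delta)\le1+4\delta$, the estimate \eqref{mom} follows by iteration from
\begin{equation}\label{step}
\int_{\Omega_0}(M_0/M_{j+1})^Nd\PP\le e^{N(1+\delta)L}\int_{\Omega_0}(M_0/M_j)^Nd\PP,\qquad0\le j<J.
\end{equation}

\emph{Step 3. Reduction to small cells.} Choose $k$ with $h^{3N+5}/2<2^{-k}\le h^{3N+5}$, and put $\varepsilon=2^{-k^2}$. Then
\begin{equation}\label{eps}
\varepsilon=O(h^\infty),\qquad\log(1/\varepsilon)=o(L).
\end{equation}
Let $I$ be the set of $\nu$ with $\dist(2^{-k}\nu,D_j)\le h$. For $\nu\in I$ divide the range $[0,1]$ of $\omega_{k,\nu}$ into $\lceil1/\kappa_j(2^{-k}\nu)\rceil$ equal intervals. A \emph{cell} is obtained by restricting each $\omega_{k,\nu}$, $\nu\in I$, to one of its intervals and fixing all the other coordinates. For small $h$ the set $\Omega_0$ is a union of cells.

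Let $\omega,\omega'$ belong to the same cell. Then
\begin{equation}\label{diff}
v:=u_\omega-u_{\omega'}=G_{\omega'}g,\qquad g=(W_{\omega'}-W_\omega)u_\omega.
\end{equation}
The function $g$ is supported in $U_1\cup(-U_1)$. Proposition \ref{finite} and \eqref{int} give
\begin{equation}\label{vg}
\|v\|+\sup_{U_1}|v|\le h^{-C}\|g\|_{L^\infty}.
\end{equation}
On $U_1$ we have $|W_{\omega'}-W_\omega|\le C\varepsilon\kappa_j$. For one well $g$ vanishes off $U_1$, and for two wells it is even. Hence $\|g\|_{L^\infty}\le C\varepsilon M_j(\omega)$, and so
\begin{equation}\label{stable}
\sup_{U_1}|u_\omega-u_{\omega'}|=O(h^\infty)M_j(\omega).
\end{equation}
Thus both $M_0$ and $M_j$ are constant on a cell up to a factor $1+O(h^\infty)$.

Fix a cell $\mathcal Q\subset\Omega_0$ and a point $\omega^1\in\mathcal Q$. Write $u^1=u_{\omega^1}$ and $M=M_j(\omega^1)$. By Fubini's theorem, \eqref{step} will follow if we prove that
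\begin{equation}\label{cell}
\text{the mean of }(M/M_{j+1})^N\text{ over }\mathcal Q\text{ is at most }e^{N(1+3\delta/4)L}.
\end{equation}

This is clear if $M\le2\tau$. Otherwise let $x^*$ maximize $\kappa_j|u^1|$ on $U_1$, and put $m_*=|u^1(x^*)|$. Then
\begin{equation}\label{max}
M\le2\kappa_j(x^*)m_*\le2m_*,
\end{equation}
and $\dist(x^*,D_j)\le h/2$ by \eqref{layer}. If $x^*\in D_{j+1}$, then $M_{j+1}\ge M/4$ on $\mathcal Q$ by \eqref{stable}, and \eqref{cell} is again clear.

Assume therefore that $x^*\notin D_{j+1}$. Then $\sigma(y-x^*)>(\#\mathcal E)\ell$, so an optimal representation of $y-x^*$ has a coefficient $t_\be\ge\ell$. Fix this $\be$. For $|z-\be|\le\beta$ we have
\[
\sigma(y-x^*-\ell z)\le s_j+Ch-\ell+\delta\ell/4\le s_{j+1},
\]
that is,
\begin{equation}\label{land}
B(x^*+\ell\be,\beta\ell)\subset D_{j+1}.
\end{equation}
Moreover, maximality gives $|u^1|\le3m_*$ on $B(x^*,h^3)$. By \eqref{int},
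\begin{equation}\label{lip}
|\nabla u^1|\le Ch^{-3}m_*\quad\text{on }B(x^*,h^3/2).
\end{equation}

\emph{Step 4. The test functionals.} Choose zeros $\zeta_0,\dots,\zeta_N\in\mathcal B_\be$ of $p_{\omega^1}(x^*,\cdot)$ and a vector $\be'$ as in \eqref{sep}. For $b=0,\dots,N$ let $y_b=x^*+bh^4\be'$, and let $2^{-k}\nu_b$ be a lattice point nearest to $y_b$. The $\nu_b$ are distinct elements of $I$.

Freeze all coordinates in $\mathcal Q$ except $\omega_b:=\omega_{k,\nu_b}$, $0\le b\le N$. We obtain a box $\mathcal Q'\subset\R^{N+1}$ with sides comparable to $\kappa_j(x^*)$, and it suffices to prove \eqref{cell} for each such box. Fix $\omega^*\in\mathcal Q'$. Since $p_{\omega^*}(x^*,\zeta_a)=O(\varepsilon)$, Lemma \ref{cgo} provides solutions $w_a$ of $(P_{\omega^*}-\lambda)^tw_a=0$ associated with $\zeta_a$. We take $C_2>|\be|+\beta$ and $N'=N+m+1$.

Let $\psi(x^*+\ell z)=\psi_0(z)$, where $\psi_0$ is a fixed cutoff equal to $1$ near $0$, with gradient supported in $\Sigma_\be$. The function $F_a=(P_{\omega^*}-\lambda)^t(\psi w_a)$ is supported in $x^*+\ell\Sigma_\be$, and
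\begin{equation}\label{F}
|F_a(x^*+\ell z)|\le Ce^{L\Im\zeta_a\cdot z}.
\end{equation}
Define $\Lambda=(\Lambda_0,\dots,\Lambda_N):\mathcal Q'\to\C^{N+1}$ by
\[
\Lambda_a(\omega)=\int_{B(x^*+\ell\be,\beta\ell)}F_au_\omega.
\]
By \eqref{cap}, \eqref{land} and \eqref{F},
\begin{equation}\label{Lup}
|\Lambda(\omega)|\le Ce^{(1+\delta/2)L}M_{j+1}(\omega).
\end{equation}
We claim that
\begin{equation}\label{Llow}
|\Lambda(\omega)-\Lambda(\omega')|\ge h^C\varepsilon m_*|\omega-\omega'|,\qquad\omega,\omega'\in\mathcal Q'.
\end{equation}

Let $v,g$ be as in \eqref{diff}. In $U_1$ the function $g$ is now supported within distance $O(h^4)$ of $x^*$, and $\|g\|_{L^\infty}\le C\varepsilon m_*|\omega-\omega'|$. On $\supp\psi$ we have $(P_{\omega^*}-\lambda)v=g+(W_{\omega^*}-W_{\omega'})v$. Both terms are supported where $\psi=1$ and $w_a=O(1)$. Integration by parts, \eqref{eps} and \eqref{vg} give
\begin{equation}\label{green}
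\int F_av=\int_{B(x^*,h^3)}w_ag+O(h^\infty)\|g\|_{L^\infty}.
\end{equation}

Next apply \eqref{weighted} to $(P_{\omega'}-\lambda)v=g-C_1h\Pi v$, with the weights in (i). They vanish on $\supp\Pi v$ and are $O(h)$ on $\supp g$. It follows that
\[
\|e^{\eta\cdot(\cdot-x^*)/h}v\|_{L^2(B(x^*,C_2\ell))}\le h^{-C}\|g\|_{L^\infty},\qquad\eta\in H.
\]
By \eqref{offcap} and \eqref{F}, the part of $\int F_av$ coming from outside $B(x^*+\ell\be,\beta\ell)$ is at most $h^{-C}e^{-cL}\|g\|_{L^\infty}$, which is $O(h^\infty)\|g\|_{L^\infty}$. So the left side of \eqref{green} may be replaced by $\Lambda_a(\omega)-\Lambda_a(\omega')$.

By \eqref{stable}, \eqref{max} and \eqref{lip}, we have $m_*/2\le|u^1(y_b)|\le3m_*$, and on $U_1\cap\supp W_{k,\nu_b}$,
\[
u_\omega=u^1(y_b)\big(1+O(h^{3N+2})\big),\qquad w_a=w_a(y_b)+O(h^{3N+4}).
\]
Put $\gamma_b=u^1(y_b)\int_{U_1}W_{k,\nu_b}$. Since $\theta>0$ on $U_1$, the modulus of $\gamma_b$ is comparable to $2^{-nk}\varepsilon m_*$. We obtain
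\begin{equation}\label{lin}
\Lambda_a(\omega)-\Lambda_a(\omega')=\sum_{b=0}^N\big(w_a(y_b)+O(h^{3N+2})\big)\gamma_b(\omega_b'-\omega_b).
\end{equation}

The numbers $w_a(y_b)$ are the values of $t\mapsto w_a(x^*+ht\be')$ at the nodes $t=bh^3$. By Lemma \ref{cgo}, the divided difference of order $b$ of this function at the first $b+1$ nodes is $(-i\zeta_a\cdot\be')^b/b!+o(1)$. By \eqref{sep} and Vandermonde's formula, the matrix of divided differences has a bounded inverse. Passing from values to divided differences is a linear map of norm $O(h^{-3N})$. Hence the matrix $(w_a(y_b))$ has an inverse of norm $O(h^{-3N})$. Now \eqref{Llow} follows from \eqref{lin}.

\emph{Step 5. The negative moment.} Put $\Theta=h^C\varepsilon m_*\kappa_j(x^*)$, with $C$ as in \eqref{Llow}. For $t>0$ the set $\{\omega\in\mathcal Q':|\Lambda(\omega)|\le t\Theta\}$ has diameter at most $2t\kappa_j(x^*)$. Its relative measure in $\mathcal Q'$ is therefore $O(t^{N+1})$, and the mean of $|\Lambda|^{-N}$ over $\mathcal Q'$ is $O(\Theta^{-N})$. By \eqref{max} and \eqref{Lup}, the mean of $(M/M_{j+1})^N$ is at most
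\[
\big(Ch^{-C}\varepsilon^{-1}e^{(1+\delta/2)L}\big)^N.
\]
In view of \eqref{eps} this proves \eqref{cell}, and with it the proposition.
\end{proof}

\subsection{An almost sure Harnack inequality}

\begin{prop}\label{harnack}
For almost every $\omega$ the following holds. Given $x_0\in Y$ and $\delta>0$, there is an open ball $U\subset Y$ containing $x_0$ such that for all $T>1$ and all sufficiently small $h$,
\begin{equation}\label{har}
|u(x)|\le\exp\Big(\frac{(1+\delta)|[x,y]|_\omega+1/T}h\Big)\sup_{B(y,r_h)}|u|+e^{-T/h}
\end{equation}
for all $x,y\in U$ and all normalized eigenfunctions $u\in\mathcal H$ of $P_\omega$ with $|\lambda|\le C_0h$. Here $[x,y]$ is the segment from $x$ to $y$.
\end{prop}

\begin{proof}
We may assume that $\delta<1/2$. Apply Proposition \ref{moment} with $\delta/8$ in place of $\delta$. After shrinking $\Omega_0$ and $U$, Lemma \ref{geom} gives
\[
(1+\delta/2)\rho^0(y-x)\le(1+\delta)|[x,y]|_\omega,\qquad\omega\in\Omega_0,\quad x,y\in U.
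\]
Countably many sets $\Omega_0\times U$ cover $\Omega\times Y$, and only countably many values of $\delta$, $T$, $C_0$ are needed. So we may fix all of these.

Let $h\in(\hbar/2,\hbar]$ with $\hbar$ dyadic. The parameters $(h,\lambda,f,x,y)$ range over a bounded set in a space of bounded dimension. By the resolvent identity and ellipticity, $u_\omega\in L^2$ is a Lipschitz function of $(h,\lambda,f)$ with constant $O(\hbar^{-C})$. It is also $O(\hbar^{-C})$ in $C^1(U_1)$. By interpolation, $u_\omega(x)$ is H\"older continuous in $(h,\lambda,f,x)$, with a fixed exponent and with constant $O(\hbar^{-C})$, uniformly in $\omega$.

Choose a net of mesh $e^{-T'/\hbar}$ in the parameter set, where $T'$ is large depending on $T$. It has at most $e^{C_3/\hbar}$ points, where $C_3$ does not depend on $N$. At a point of the net, \eqref{mom} and Markov's inequality show that
\[
|u_\omega(x)|\le\exp\Big(\frac{(1+\delta/2)\rho^0(y-x)+1/(2T)}h\Big)\Big(\sup_{B(y,r_h/2)}|u_\omega|+2\tau\Big)
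\]
outside a subset of $\Omega_0$ of measure $e^{-N/(4T\hbar)}$, when $\hbar$ is small. Take $N>4T(C_3+1)$. By the Borel--Cantelli lemma, for almost every $\omega\in\Omega_0$ this inequality holds on the whole net for all small $\hbar$.

If $T'$ is large enough, H\"older continuity now gives \eqref{har} for all values of the parameters. Since every eigenfunction has the form \eqref{family}, the proof is complete.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{main}}

Fix $\omega$ as in Proposition \ref{harnack}. In view of \eqref{upper}, to prove \eqref{rate} it suffices to show that whenever $y_h\to y\in Y$,
\begin{equation}\label{low}
\liminf h\log\sup_{B(y_h,r_h)}|u|\ge-d_\omega(y).
\end{equation}
Pass to a subsequence realizing the lower limit. Choose $z\in Z$ with $d_\omega(z,y)=d_\omega(y)$, and fix small $r,\delta>0$. Proposition \ref{start} gives points $x_h$ with $r/2\le|x_h-z|\le3r$ and $|u(x_h)|\ge e^{-Cr/h}$. We may assume that $x_h\to y^0\in Y$.

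Join $y^0$ to $y$ by a polygonal path in $Y$ of length at most $d_\omega(y)+Cr$. Subdivide it at points $y^0,\dots,y^q=y$ so that each segment lies in one of the balls of Proposition \ref{harnack}. Apply \eqref{har} successively with the targets $y^1,\dots,y^{q-1},y_h$. At each step, the new initial point is a point where $|u|$ attains its maximum on the closed ball of radius $r_h$ about the previous target. Since $T$ is arbitrarily large, the left side of \eqref{low} is at least
\[
-Cr-(1+\delta)(d_\omega(y)+Cr).
\]
Letting $r,\delta\to0$ proves \eqref{low}.

The upper bound in \eqref{ldp} follows from \eqref{upper}. The lower bound follows from \eqref{rate}, \eqref{int} and the continuity of $d_\omega$. Theorem \ref{main} is proved.

\begin{proof}[Proof of Corollary \ref{nowkb}]
Suppose that such a representation holds in a ball about $0$. Applying \eqref{ldp} to small balls on whose closures $a\ne0$, we find that $\Re\varphi-d_\omega$ is constant. Hence $|\nabla\Re\varphi|\le\Re\sqrt{V_\omega}$.

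Pair the eigenvalue equation with $c(h)^{-1}e^{\varphi/h}\psi$, where $\psi$ is a test function, and let $h\to0$. This gives $(V_\omega-(\nabla\varphi)^2)a=0$, so $(\nabla\varphi)^2=V_\omega$. Equality therefore holds in \eqref{alg} for $w=\nabla\varphi$. Thus $|\nabla\varphi|^2=|V_\omega|$, and the vectors $\nabla\Re\varphi$ and $\nabla\Im\varphi$ are linearly dependent at each point.

In particular $\nabla\varphi(0)=0$, and $B=\varphi''(0)$ satisfies $B^2=V''(0)/2$. We have $\Re B>0$, since $d_\omega\ge|x|^2/C$ near $0$. Moreover $(\Im B)x$ is a multiple of $(\Re B)x$ for every real $x$. Hence $(\Re B)^{-1}\Im B$ is a real scalar $t$, and $V''(0)=2(1+it)^2(\Re B)^2$. This contradicts the hypothesis.
\end{proof}

\section{Proof of Theorem \ref{tunnel}}

\subsection{The two ground states and the upper bound}

The matrix $A$ is symmetric with $\Re A>0$. The operator $Q=-\Delta+A^2y\cdot y$ has discrete spectrum, and $\tr A$ is an algebraically simple eigenvalue with eigenfunction $e^{-Ay\cdot y/2}$, see \cite{Sj}. Fix $c_0>0$ so that there is no other eigenvalue in $|z-\tr A|\le c_0$. Let $\mathsf g$ be a multiple of $e^{-A(x-z_0)\cdot(x-z_0)/2h}$ with $\int\mathsf g^2=1/2$, and put $\mathsf g_\pm(x)=\mathsf g(x)\pm\mathsf g(-x)$.

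\begin{lem}\label{harm}
Let $q$ be an even complex potential with $\|q\|_{L^\infty}\le h^2$. For small $h$, uniformly in $\omega$ and $q$, the restriction of $P_\omega+q$ to even, respectively odd, functions has exactly one eigenvalue $\lambda_\pm$ in $|\lambda-h\tr A|<c_0h$. It is algebraically simple and equals $h\tr A+o(h)$. It has an eigenfunction $u_\pm$ with $\int u_\pm^2=1$ and $\|u_\pm-\mathsf g_\pm\|=o(1)$.
\end{lem}

\begin{proof}
We argue along arbitrary sequences of $h\to0$, $\omega$ and $q$, and write $P'=P_\omega+q$. Suppose that $v$ has a fixed parity, $\|v\|=1$ and $\|P'v\|=O(h)$. Then $E(v)=O(h)$ by \eqref{gard}. Let $\psi$ be a cutoff to a neighborhood of $z_0$. The functions $\sqrt2\,h^{n/4}(\psi v)(z_0+h^{1/2}y)$ are then precompact in $L^2$. In passing to their limits, scalar products are preserved, and $h^{-1}P'$ becomes $Q$ in the sense of distributions.

It follows that $\|(P'-hz)v\|\ge ch\|v\|$ for $|z-\tr A|=c_0$, since otherwise $Q$ would have an eigenvalue on this circle. The index is zero, so the resolvent is $O(1/h)$ there. The corresponding Riesz projection $\Pi_\pm$ is bounded, and $P'\Pi_\pm=O(h)$. Since $(P'-h\tr A)\mathsf g_\pm=o(h)$, we have $\Pi_\pm\mathsf g_\pm=\mathsf g_\pm+o(1)$.

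If $\Pi_\pm$ had rank at least two, its range would contain a two-dimensional invariant subspace. The limit of an orthonormal basis would span a two-dimensional invariant subspace of $Q$ with spectrum in $|z-\tr A|\le c_0$, which is impossible. So the rank is one, and we take for $u_\pm$ a suitable multiple of $\Pi_\pm\mathsf g_\pm$.
\end{proof}

Put $F=\lambda_+-\lambda_-$. It depends holomorphically on $q$. Since $P_\omega^t=P_\omega$, at $q=0$ we have
\begin{equation}\label{der}
\frac{\p F}{\p\omega_{k,\nu}}=\int W_{k,\nu}(u_+^2-u_-^2).
\end{equation}

Fix $\omega$ and a small $\delta>0$. Choose $\psi\in C_0^\infty$ equal to $1$ where $d_\omega(z_0,\cdot)\le S_\omega/2-\delta/4$, and supported where $d_\omega(z_0,\cdot)<S_\omega/2$. Green's formula gives
\[
F\int\psi u_+u_-=h^2\int\nabla\psi\cdot(u_-\nabla u_+-u_+\nabla u_-).
\]
The integral on the left tends to $1/2$, and $d_\omega\ge S_\omega/2-\delta/4$ on $\supp\nabla\psi$. By \eqref{upper}, for small $h$,
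\begin{equation}\label{Fup}
|F|\le e^{-(S_\omega-\delta)/h},\qquad\text{uniformly for }\|q\|_{L^\infty}\le h^2.
\end{equation}
This contains the upper bound in Theorem \ref{tunnel}.

\subsection{A lower bound on a derivative of the splitting}

In the rest of the paper $k=k(h)$ is defined by $h^7/2<2^{-k}\le h^7$.

\begin{prop}\label{deriv}
For almost every $\omega$, every $\delta>0$ and all small $h$, there is $\nu$ with $|2^{-k}\nu|\le1/h$ such that $|\p F/\p\omega_{k,\nu}|\ge e^{-(S_\omega+\delta)/h}$.
\end{prop}

We shall use the Carleman estimate of Bourgain and Kenig \cite[Lemma 3.15]{BK}. There is a radial function $\mathsf w$ with $|y|/C\le\mathsf w(y)\le C|y|$, such that for $\alpha\ge C$ and $f\in C_0^\infty(B(0,10)\setminus\{0\})$,
\begin{equation}\label{BK}
\alpha^3\int\mathsf w^{-1-2\alpha}|f|^2\le C\int\mathsf w^{2-2\alpha}|\Delta f|^2.
\end{equation}

\begin{proof}
Take $\omega$ as in Proposition \ref{harnack}, so that \eqref{rate} holds for $u_+$ in $Y$, and write $S=S_\omega$. It suffices to prove the assertion along a subsequence of any given sequence $h\to0$. Put $u_1=u_++u_-$ and $u_2=u_+-u_-$, so that $u_2(x)=u_1(-x)$. We look for a small ball on which both functions are large and nearly constant.

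The open set $\{d_\omega<S/2+\delta/4\}$ is a union of two intersecting metric balls. It is connected and symmetric, and so is its intersection with $Y$. Fix a path in this intersection joining two opposite points. The function
\[
x\mapsto\sup_{B(x,r_h)}|u_1|-\sup_{B(x,r_h)}|u_2|
\]
is continuous and odd, so it vanishes at some point $x_h$ of the path. We may assume that $x_h\to x_0\in Y$. Put $v_j=e^{d_\omega(x_0)/h}u_j$. Since $2u_+=u_1+u_2$, the estimates \eqref{rate} and \eqref{upper} give
\begin{equation}\label{both}
\sup_{B(x_h,r_h)}|v_j|\ge e^{-o(1)/h},\qquad\sup_{B(x_h,h^{1/2})}|v_j|\le e^{o(1)/h},\qquad j=1,2.
\end{equation}
With $\lambda=(\lambda_++\lambda_-)/2$ we have $(P_\omega-\lambda)v_j=Fv_{3-j}/2$. By \eqref{Fup},
\begin{equation}\label{almost}
|(P_\omega-\lambda)v_j|\le e^{-S/2h}\quad\text{in }B(x_h,h^{1/2}).
\end{equation}

We shall make the following selection twice. Let $r=h^2$ or $r=h^5$, and start from a point of $B(x_h,3r_h)$ where $|v_j|\ge e^{-o(1)/h}$. As long as possible, move to a point within distance $r$ where $|v_j|$ is more than twice as large. By \eqref{both} there are $o(1/h)$ moves. So we stop within distance $r/h$, at a point $x'$ with $|v_j|\le2|v_j(x')|$ on $B(x',r)$. By \eqref{int} and \eqref{almost},
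\begin{equation}\label{const}
v_j=(1+O(h))v_j(x')\ \text{ on }B(x',hr),\qquad|v_j(x')|\ge e^{-o(1)/h}.
\end{equation}

First make this selection for $v_1$ with $r=h^2$, starting in $B(x_h,r_h)$. We get $x'\in B(x_h,2r_h)$, and we claim that
\begin{equation}\label{small}
m_0:=\sup_{B(x',h^3/2)}|v_2|\ge e^{-o(1)/h}.
\end{equation}
The function $f(y)=v_2(x'+h^{4/5}y)$ satisfies $|\Delta f|\le Ch^{-2/5}(|f|+e^{-S/2h})$ for $|y|\le3$. Let $\varrho=h^{11/5}/8$. Apply \eqref{BK} to $f$ multiplied by a cutoff which equals $1$ for $\varrho\le|y|\le1$ and is supported in $\varrho/2\le|y|\le2$. Take $\alpha=\gamma/(h\log(1/h))$, with $0<\gamma<S/8$ fixed. The term $h^{-2/5}|f|$ is absorbed, since $\alpha^3\gg h^{-4/5}$. The gradient of $f$ on the two shells is controlled by \eqref{int}. We obtain
\[
\|f\|_{L^2(|y|\le h^{1/10})}\le h^{-C}(Ch^{1/10}/\varrho)^\alpha\big(m_0+e^{-S/2h}\big)+(Ch^{1/10})^\alpha e^{o(1)/h}.
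\]
Since $B(x_h,2r_h)\subset B(x',h^{9/10})$, the left side is at least $e^{-o(1)/h}$, by \eqref{both}, \eqref{almost} and \eqref{int}. Thus
\[
e^{-o(1)/h}\le e^{3\gamma/h}\big(m_0+e^{-S/2h}\big)+e^{-\gamma/20h}.
\]
Hence $m_0\ge e^{-4\gamma/h}$ for small $h$. As $\gamma$ is arbitrarily small, \eqref{small} follows.

Now make the selection for $v_2$ with $r=h^5$, starting in $B(x',h^3/2)$. We obtain a ball of radius $h^6$ inside $B(x',h^3)$. On it, by \eqref{const}, $v_1v_2$ equals $1+O(h)$ times a constant of modulus at least $e^{-o(1)/h}$. Choose $\nu$ so that $\chi(2^kx-\nu)$ is supported in this ball. The function $u_1u_2=u_+^2-u_-^2$ is even, and $\theta(x_0)>0$. So \eqref{der} gives
\[
|\p F/\p\omega_{k,\nu}|\ge c\,2^{-k^2-nk}e^{-(2d_\omega(x_0)+o(1))/h}\ge e^{-(S+\delta)/h}.\qedhere
\]
\end{proof}

\subsection{Concluding the proof of Theorem \ref{tunnel}}

We use the inequalities of Markov and Remez \cite[Section 5.1]{BE}. If $\mathsf p$ is a polynomial of degree $\le D$ and $E\subset[0,1]$ has positive measure, then
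\begin{equation}\label{remez}
\sup_{[0,1]}|\mathsf p'|\le2D^2\sup_{[0,1]}|\mathsf p|\le2D^2(4/|E|)^D\sup_E|\mathsf p|.
\end{equation}

Put $R=h^32^{k^2}$. By Lemma \ref{harm}, when the other coordinates are fixed, $F$ is a holomorphic function of $t=\omega_{k,\nu}$ in $|t|\le R$. Fix rational numbers $S,\delta>0$. Let $\mathcal A_{h,\nu}$ be the set of $\omega$ such that this holomorphic function is bounded by $e^{-(S-\delta)/h}$, and
\[
|\p F/\p\omega_{k,\nu}(\omega)|\ge e^{-(S+\delta)/h},\qquad|F(\omega)|\le e^{-(S+3\delta)/h}.
\]

Let $E\subset[0,1]$ be a section of $\mathcal A_{h,\nu}$ in the variable $t$, and suppose that $|E|>0$. The function $\widetilde F=e^{(S-\delta)/h}F$ is bounded by $1$ in $|t|\le R$. On $E$ it satisfies $|\widetilde F'|\ge e^{-2\delta/h}$ and $|\widetilde F|\le e^{-4\delta/h}$. Let $\mathsf p$ be its Taylor polynomial at $0$ of degree
\[
D=\Big\lceil\frac{5\delta}{h\log(R/2)}\Big\rceil.
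\]
By Cauchy's estimates, $\widetilde F-\mathsf p$ and its derivative are bounded by $(2/R)^D\le e^{-5\delta/h}$ on $[0,1]$. Now \eqref{remez} gives $(4/|E|)^D\ge e^{\delta/h}$ for small $h$. Since $\log R$ is comparable to $\log^2(1/h)$, we get
\[
|E|\le4(R/2)^{-1/6}=O(h^\infty).
\]
There are $O(h^{-C})$ indices with $|2^{-k}\nu|\le1/h$. The union $\mathcal A_h$ of the corresponding sets $\mathcal A_{h,\nu}$ therefore satisfies $\PP(\mathcal A_h)=O(h^\infty)$.

By Fubini's theorem, the expected measure of $\{h\in(0,t):\omega\in\mathcal A_h\}$ is $O(t^\infty)$. Markov's inequality and the Borel--Cantelli lemma, applied for dyadic $t$, show that this measure is $O(t^\infty)$ for almost every $\omega$. This holds simultaneously for all rational $S$ and $\delta$.

Fix such an $\omega$ for which Proposition \ref{deriv} also holds. Given $\delta$, choose $S$ with $|S-S_\omega|<\delta/2$. For all small $h$, by \eqref{Fup} and Proposition \ref{deriv}, the first two conditions defining $\mathcal A_{h,\nu}$ hold for some $\nu$ with $|2^{-k}\nu|\le1/h$. Unless $\omega\in\mathcal A_h$, the third condition fails, and then
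\[
|\lambda_+-\lambda_-|\ge e^{-(S_\omega+4\delta)/h}.
\]
Since $\delta$ is arbitrary, Theorem \ref{tunnel} is proved.

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

\bibitem{AM} M. Aizenman, S. Molchanov, \emph{Localization at large disorder and at extreme energies: an elementary derivation}, Comm. Math. Phys. \textbf{157} (1993), 245--278.

\bibitem{AFHR} M. Averseng, N. Frantz, F. H\'erau, N. Raymond, \emph{Semiclassical tunneling for some 1D Schr\"odinger operators with complex-valued potentials}, arXiv:2510.04296.

\bibitem{BE} P. Borwein, T. Erd\'elyi, \emph{Polynomials and polynomial inequalities}, Springer, 1995.

\bibitem{BK} J. Bourgain, C. Kenig, \emph{On localization in the continuous Anderson--Bernoulli model in higher dimension}, Invent. Math. \textbf{161} (2005), 389--426.

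\bibitem{Er} L. Erd\H os, \emph{Gaussian decay of the magnetic eigenfunctions}, Geom. Funct. Anal. \textbf{6} (1996), 231--248.

\bibitem{FSW} C. Fefferman, J. Shapiro, M. Weinstein, \emph{Magnetic double-wells: lower bounds on tunneling}, arXiv:2511.13470.

\bibitem{HaS} M. Hager, J. Sj\"ostrand, \emph{Eigenvalue asymptotics for randomly perturbed non-selfadjoint operators}, Math. Ann. \textbf{342} (2008), 177--243.

\bibitem{HS} B. Helffer, J. Sj\"ostrand, \emph{Multiple wells in the semi-classical limit I}, Comm. Partial Differential Equations \textbf{9} (1984), 337--408.

\bibitem{HHS} F. H\'erau, M. Hitrik, J. Sj\"ostrand, \emph{Tunnel effect for Kramers--Fokker--Planck type operators}, Ann. Henri Poincar\'e \textbf{9} (2008), 209--274.

\bibitem{HSS} F. H\'erau, J. Sj\"ostrand, C. Stolk, \emph{Semiclassical analysis for the Kramers--Fokker--Planck equation}, Comm. Partial Differential Equations \textbf{30} (2005), 689--760.

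\bibitem{HSk} I. Herbst, E. Skibsted, \emph{Decay of eigenfunctions of elliptic PDE's, II}, arXiv:1504.07128.

\bibitem{HP} M. Hitrik, K. Pravda-Starov, \emph{Eigenvalues and subelliptic estimates for non-selfadjoint semiclassical operators with double characteristics}, arXiv:1105.4801.

\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I, II}, Springer, 1983.

\bibitem{Is} V. Isakov, \emph{Completeness of products of solutions and some inverse problems for PDE}, J. Differential Equations \textbf{92} (1991), 305--316.

\bibitem{KRRS} D. Krej\v ci\v r\'ik, N. Raymond, J. Royer, P. Siegl, \emph{Non-accretive Schr\"odinger operators and exponential decay of their eigenfunctions}, arXiv:1605.02437.

\bibitem{KU} K. Krupchyk, G. Uhlmann, \emph{Bounds on eigenfunctions of semiclassical operators with double characteristics}, arXiv:1504.01069.

\bibitem{Ro} R. T. Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.

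\bibitem{Sh} B. I. Shklovskii, \emph{Hopping conductivity in semiconductors in a strong magnetic field}, JETP Lett. \textbf{36} (1982).

\bibitem{Si} B. Simon, \emph{Semiclassical analysis of low lying eigenvalues, II. Tunneling}, Ann. of Math. \textbf{120} (1984), 89--118.

\bibitem{Sj} J. Sj\"ostrand, \emph{Parametrices for pseudodifferential operators with multiple characteristics}, Ark. Mat. \textbf{12} (1974), 85--130.

\bibitem{SU} J. Sylvester, G. Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. \textbf{125} (1987), 153--169.

\bibitem{Wh} F. White, \emph{$L^p$-bounds for eigenfunctions of analytic non-self-adjoint operators with double characteristics}, arXiv:2110.09664.

\bibitem{Zw} M. Zworski, \emph{Semiclassical analysis}, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
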